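# A short proof of the unified nerve theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified nerve theorem of Bauer, Kerber, Roll and Rolle compares a covered space with its nerve through the blowup complex. It treats open and closed covers and three kinds of equivalence. We give a short, self-contained proof of the whole theorem. It uses no model categories, no bar construction, and no gluing or local-to-global theorem for (weak) homotopy equivalences. The statements about closed covers and about good covers each come from one explicit formula. The proof does not need compact generation, and a short supplement also removes the hypothesis of local finite dimensionality.

## 1. The theorem and its known proofs

Let $\mathscr A=(A_i)_{i\in I}$ be a cover of a topological space $X$, and write $A_J=\bigcap_{i\in J}A_i$. The *nerve* $N$ consists of the nonempty finite sets $J\subseteq I$ with $A_J\ne\emptyset$. Its realization $|N|$ is the union of the closed simplices $|J|$, with the weak topology. The *blowup complex* is the quotient space
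$$
B=\Big(\bigsqcup_{J\in N}A_J\times|J|\Big)\Big/\sim ,
$$
where for $J\subseteq K$ the two copies of $A_K\times|J|$ are identified. It has projections
$$
X\xleftarrow{\ \rho_S\ }B\xrightarrow{\ \rho_N\ }|N| ,
$$
which by construction are natural in morphisms of covered spaces.

The cover is *numerable* if it has a subordinate locally finite partition of unity. It is *locally finite dimensional* if, for each $i$, the simplices of $N$ containing $i$ have bounded dimension. The *latching space* of $T\in N$ is $L(T)=\bigcup_{J\supsetneq T}A_J\subseteq A_T$.

**Theorem.** *Let $\mathscr A$ be a cover of an arbitrary topological space $X$.*

- **(a)** *If $\mathscr A$ is numerable, for example an open cover of a paracompact Hausdorff space, then $\rho_S$ is a homotopy equivalence.*
- **(b)** *If $\mathscr A$ is open, then $\rho_S$ is a weak homotopy equivalence.*
- **(c)** *If $\mathscr A$ is closed, locally finite and locally finite dimensional, and $(A_T,L(T))$ has the homotopy extension property for every $T\in N$, then $\rho_S$ is a homotopy equivalence.*
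- **(d)** *If $A_J$ is contractible for every $J\in N$, then $\rho_N$ is a homotopy equivalence.*
- **(e)** *If $A_J$ is weakly contractible for every $J\in N$, then $\rho_N$ is a weak homotopy equivalence.*
- **(f)** *Let $R$ be a coefficient ring. If $A_J\to *$ is an $R$-homology isomorphism for every $J\in N$, then so is $\rho_N$.*

This contains all of [BKRR, Theorem 5.9]. Their parts 1(a), 1(b), 2(a), 2(b) are our (a)–(b), (c), (d)–(e), (f). They also assume that $X$ is compactly generated in (c), and that each $A_J$ is compactly generated in (f).

### Previous proofs

The only proof of the whole theorem that I know is the one in [BKRR]. Part (a) goes back to Segal [Se]; see also [tD] and [H, 4G.2]. Parts (b) and (e) follow from work of Dugger and Isaksen [DI], and have shorter proofs in [BKRR, Appendix C]. The table lists the main input of each proof, taking the shorter one where [BKRR] gives two.

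| Part | Input in [BKRR] | Argument here |
|---|---|---|
| (a) | Segal's straight-line homotopy | The same |
| (b) | Local-to-global theorem for weak equivalences [Gr, 16.24] | A straight-line homotopy on a disc |
| (c) | Hurewicz, Reedy and projective model structures; the bar construction computes homotopy colimits | Formula (3) |
| (d) | Homotopy invariance of the bar construction [H, 4G.1] | Formula (4) |
| (e) | The same local-to-global theorem as in (b) | One extension over a triangulated disc |
| (f) | Model structure on simplicial $R$-modules; Dold–Kan; the Quillen equivalence between simplicial sets and spaces | Mayer–Vietoris |

Other treatments cover parts of the theorem. For finite covers, (c) and (d) are instances of the projection and homotopy lemmas for diagrams of spaces [WZZ]. De Silva [dS] gives a short proof of the nerve theorem for good covers from a carrier lemma, in a framework restricted to finite posets. Ramras [R] extends the weak statements to ranges of dimensions, using [DI] and a gluing theorem for simplicial spaces. Gillespie [Gi] proves a homological nerve theorem for open covers with a spectral sequence.

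### What is new

The contribution is the proof in Sections 2–4, which avoids the general theorems in the table altogether. To my knowledge, formulas (3) and (4) are new. So is the result of Section 5, that (c) holds for arbitrary spaces with no dimension hypothesis.

The other ideas are classical:

- The cutoff $r$ below is Mather's device for making a partition of unity locally finite (see the appendix of [Dol]). Lemma 1 is a variant of Dowker's comparison of the weak and metric topologies [Dow].
- The introduction of [DI] remarks that (b) can be obtained from partitions of unity on spheres.
- Building a map from the nerve out of contractions goes back to Weil [We]. Formula (4) gives the map and the required homotopy together, without induction.
- The proof of (e) is a carrier argument (compare [McC] and [Wa]). The proof of (f) is the usual Mayer–Vietoris induction.

Beyond the definitions, we use only these textbook facts:

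- Open covers of paracompact Hausdorff spaces are numerable.
- Continuous maps can be pasted along a locally finite closed cover.
- The product of a quotient map with the identity of $[0,1]$ is a quotient map. Thus a homotopy on $B$ is continuous if it is continuous on each piece $A_J\times|J|$.
- Discs have arbitrarily fine triangulations.
- Singular homology is homotopy invariant and has Mayer–Vietoris sequences for open sets. We combine these with the five lemma.

## 2. Two preliminaries

We first replace $B$ by a space in which continuity can be checked coordinatewise.

Let $W$ be the set of finitely supported functions $t\colon I\to[0,\infty)$, with the metric given by the norm $\|t\|=\max_i|t_i|$. Write $\operatorname{supp}t=\{i:t_i>0\}$. Let $e_J\in W$ be the indicator function of a finite set $J$. Put
$$
E=\{(x,t)\in X\times W:\ t\ne0,\ x\in A_{\operatorname{supp}t}\},
\qquad
C=\{t\in W:\operatorname{supp}t\in N\},
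$$
with the subspace topologies. Let $p\colon E\to X$ and $q\colon E\to C$ be the projections. The fibres of $p$ are convex.

Barycentric coordinates give continuous injections $\iota\colon B\to E$ and $\iota_0\colon|N|\to C$, which need not be embeddings. They satisfy $p\iota=\rho_S$ and $q\iota=\iota_0\rho_N$.

Define a continuous map $r\colon C\to C$, the *upper half* of $t$, by
$$
r(t)_i=\max\big(t_i-\tfrac12\|t\|,\ 0\big).
$$
Since $\operatorname{supp}r(t)=\{i:t_i>\frac12\|t\|\}$, we have
$$
\emptyset\ne\operatorname{supp}r(t)\subseteq\operatorname{supp}t'
\qquad\text{whenever }\|t-t'\|\le\tfrac12\|t\|. \tag{1}
$$
Taking $t'=t$ shows that
$$
(x,t)\in E\ \Longrightarrow\ (x,r(t))\in E. \tag{2}
$$

**Lemma 1.** *The maps $\iota$ and $\iota_0$ are homotopy equivalences.*

*Proof.* Put $\bar r(t)=r(t)/\sum_i r(t)_i$, and define $\kappa\colon E\to B$ by $\kappa(x,t)=(x,\bar r(t))$.

Fix $(x',t')\in E$ and let $J=\operatorname{supp}t'$. The conditions $\|t-t'\|<\frac12\|t\|$ and $J\subseteq\operatorname{supp}t$ define an open neighbourhood of $(x',t')$ in $E$. On it we have $x\in A_J$, and $\bar r(t)\in|J|$ by (1). So on this neighbourhood $\kappa$ factors through a continuous map to the single piece $A_J\times|J|$. Hence $\kappa$ is continuous.

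The homotopy $(x,(1-s)t+s\bar r(t))$ is continuous on $E$. It also maps each piece $A_J\times|J|$ continuously to itself. It therefore gives both $\mathrm{id}_E\simeq\iota\kappa$ and $\mathrm{id}_B\simeq\kappa\iota$. For $\iota_0$, omit the coordinate $x$. ∎

**It thus suffices to prove the Theorem for $p$ and $q$ in place of $\rho_S$ and $\rho_N$.**

Next we recall the usual test for weak equivalences. A *square* for a map $\psi\colon Y\to Z$ is a pair of maps $g\colon S^{n-1}\to Y$ and $b\colon D^n\to Z$ with $\psi g=b|_{S^{n-1}}$. Here $n\ge0$ and $S^{-1}=\emptyset$. A *filler* is an extension $G\colon D^n\to Y$ of $g$ with $\psi G=b$.

**Lemma 2.** *If every square is homotopic, through squares, to one with a filler, then $\psi$ is a weak homotopy equivalence.*

*Proof.* Let $(g_s,b_s)$ be such a homotopy, and let $G$ fill $(g_1,b_1)$. Together the $g_s$ and $G$ define a map $G'$ on the disc $S^{n-1}\times[0,1]\cup D^n\times\{1\}$, with boundary values $g_0$. The maps $b_s$ fill the cylinder, so $\psi G'\simeq b_0$ relative to the boundary. Taking $g_0$ constant gives surjectivity on $\pi_n$. The existence of $G'$ for every square gives injectivity on $\pi_{n-1}$ for $n\ge1$. ∎

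## 3. The map to the space

**Lemma 3.** *Let $h_s\colon X\to X$ be a homotopy with $h_0=\mathrm{id}$ and $h_s(A_i)\subseteq A_i$ for all $i$ and $s$. Suppose $\varphi\colon X\to W$ is continuous and $(h_1(x),\varphi(x))\in E$ for all $x$. Then $p$ is a homotopy equivalence.*

*Proof.* Let $\eta=(h_1,\varphi)\colon X\to E$. Then $p\eta=h_1\simeq\mathrm{id}_X$. To deform $\mathrm{id}_E$ to $\eta p$, first follow $(h_s(x),t)$. Then follow the segment from $(h_1(x),t)$ to $(h_1(x),\varphi(x))$, which lies in a fibre of $p$. ∎

**Proof of (a).** A subordinate locally finite partition of unity is a continuous map $\varphi\colon X\to W$ with $(x,\varphi(x))\in E$. Apply Lemma 3 with $h_s=\mathrm{id}$. ∎

**Proof of (b).** A square for $p$ consists of maps $f\colon D^n\to X$ and $t\colon S^{n-1}\to W$ with $(f(z),t(z))\in E$ for $z\in S^{n-1}$. Choose a partition of unity $\varphi\colon D^n\to W$ subordinate to the open cover $(f^{-1}A_i)_{i\in I}$. Keep $f$ fixed and move $t$ linearly to $\varphi|_{S^{n-1}}$. This is a homotopy of squares, because the fibres of $p$ are convex. The final square has the filler $(f,\varphi)$, so Lemma 2 applies. ∎

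**Proof of (c).** We construct a continuous map $\Phi=(h,\varphi)\colon X\times[0,1]\to X\times W$ such that

- **(i)** $\Phi(x,0)=(x,0)$, and $\varphi(x,s)\ne0$ for $s>0$;
- **(ii)** $h(x,s)\in A_i$ whenever $x\in A_i$ or $\varphi(x,s)_i>0$.

Lemma 3, applied to $h$ and $\varphi(\cdot,1)$, then finishes the proof.

By local finite dimensionality, $N$ has no infinite strictly increasing chain. We may therefore define $\Phi$ on the sets $A_T\times[0,1]$ by well-founded recursion from larger $T$ to smaller $T$. At each step we require the map for $T$ to extend the maps for all $J\supsetneq T$.

Suppose those maps are given. They agree on overlaps, because $A_J\cap A_K=A_{J\cup K}$. The sets $A_J$ form a locally finite closed family. So these maps and $\Phi(x,0)=(x,0)$ paste to a continuous map on
$$
M_T=A_T\times\{0\}\ \cup\ L(T)\times[0,1].
$$
The homotopy extension property, applied with target $M_T$, gives a retraction $(x,s)\mapsto(y,u)$ of $A_T\times[0,1]$ onto $M_T$. Set
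$$
\boxed{\ \Phi(x,s)=\big(h(y,u),\ \ \varphi(y,u)+|s-u|\,e_T\big).\ } \tag{3}
$$
This is continuous, and it agrees with the given map on $M_T$.

To check (i), let $s>0$. If $u>0$, then $\varphi(y,u)\ne0$. If $u=0$, then $|s-u|\,e_T\ne0$. Both summands are nonnegative, so $\varphi(x,s)\ne0$.

To check (ii), we may assume $x\notin L(T)$. If $i\in T$, then $y\in A_i$. If $i\notin T$, then $x\notin A_i$, so the hypothesis of (ii) says that $\varphi(y,u)_i>0$. In either case, (ii) for $(y,u)$ gives $h(x,s)=h(y,u)\in A_i$.

This completes the recursion. The maps on the sets $A_i\times[0,1]$ paste, in the same way, to the required $\Phi$. ∎

## 4. The map to the nerve

**Proof of (d).** The idea is to let the lower half of $t$ contract $x$, and to keep the upper half $r(t)$ as the new weight.

For each $J\in N$, choose a homotopy $c_J^s\colon A_J\to A_J$ with $c_J^0$ the identity and $c_J^1$ constant. No compatibility between these choices is needed.

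Given $(x,t)\in A_J\times|J|$, list $J=\{i_1,\dots,i_n\}$ so that $t_{i_1}\ge\dots\ge t_{i_n}$. With the convention $t_{i_{n+1}}=0$, put
$$
J_k=\{i_1,\dots,i_k\},\qquad
\ell_k=\min\big(t_{i_k},\tfrac12\|t\|\big)-\min\big(t_{i_{k+1}},\tfrac12\|t\|\big).
$$
Thus $\ell_k$ is the length of the interval of levels $a\in[0,\frac12\|t\|)$ for which $\{i:t_i>a\}=J_k$. The $\ell_k$ sum to $\frac12\|t\|>0$, so we may put $\lambda_k=\ell_k/\max_m\ell_m$. For $s\in[0,1]$ define
$$
\boxed{\ F_s(x,t)=c_{J_1}^{s\lambda_1}\circ c_{J_2}^{s\lambda_2}\circ\dots\circ c_{J_n}^{s\lambda_n}(x).\ } \tag{4}
$$
The composite makes sense because $A_{J_n}\subseteq\dots\subseteq A_{J_1}$. It has three properties.

*It is a continuous homotopy $B\times[0,1]\to X$.* The factors with $\ell_k=0$ are identities. The other factors and their order are determined by $s$ and the superlevel sets of $t$. So (4) depends neither on $J$ nor on how ties are broken. Each ordering of $J$ determines a closed subset of $|J|$, over which (4) is a fixed composite of continuous maps. These finitely many subsets cover $|J|$, so $F$ is continuous on each piece.

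*We have $(F_s(x,t),r(t))\in E$.* Let $k$ be least with $\ell_k>0$. Then $F_s(x,t)\in A_{J_k}$. Also $J_k=\{i:t_i>a\}$ for some $a<\frac12\|t\|$, so $J_k\supseteq\operatorname{supp}r(t)$.

*The point $F_1(x,t)$ does not depend on $x$.* Some $\lambda_k$ equals $1$, and for $s=1$ that factor is constant.

Write $F_1(x,t)=f(t)$. Fixing any $x\in A_J$ shows that $f$ is continuous on $|J|$. We obtain a continuous map
$$
\gamma\colon|N|\to E,\qquad \gamma(t)=(f(t),r(t)).
$$
Moving $t$ linearly to $r(t)$ gives $\iota_0\simeq q\gamma$. Moving $(x,t)$ linearly to $(x,r(t))$, as (2) permits, and then following $(F_s(x,t),r(t))$ gives $\iota\simeq\gamma\rho_N$. By Lemma 1, $\gamma$ therefore has both a left and a right homotopy inverse. So $\gamma$ is a homotopy equivalence, and hence so is $q$. ∎

**Proof of (e).** A square for $q$ consists of maps $t\colon D^n\to C$ and $f\colon S^{n-1}\to X$ with $(f(z),t(z))\in E$ for $z\in S^{n-1}$. By compactness, $t$ is uniformly continuous and $\|t\|$ is bounded away from $0$. Triangulate $(D^n,S^{n-1})$ so finely that
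$$
\|t(z)-t(z')\|\le\tfrac12\|t(z)\|
$$
whenever $z$ and $z'$ lie in a common closed simplex.

For each closed simplex $\sigma$, put $J(\sigma)=\bigcap_{z'\in\sigma}\operatorname{supp}t(z')$. By (1), $J(\sigma)$ contains $\operatorname{supp}r(t(z))$ for every $z\in\sigma$. In particular it is nonempty, so $J(\sigma)\in N$. If $\sigma'$ is a face of $\sigma$, then $A_{J(\sigma')}\subseteq A_{J(\sigma)}$. If $\sigma\subseteq S^{n-1}$, then $f(\sigma)\subseteq A_{J(\sigma)}$.

Extend $f$ over the remaining simplices in order of dimension, keeping $f(\sigma)\subseteq A_{J(\sigma)}$. This is possible because $f(\partial\sigma)$ already lies in $A_{J(\sigma)}$, which is nonempty and weakly contractible.

Now $(f,r\circ t)$ maps $D^n$ into $E$. It fills the square obtained from the given one by moving $t$ linearly to $r\circ t$. This motion is a homotopy of squares by (2), so Lemma 2 applies. ∎

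**Proof of (f).** For nonempty finite $J\subseteq I$, let $U_J=\{t\in C:J\subseteq\operatorname{supp}t\}$. These sets are open, they cover $C$, and $U_J\cap U_K=U_{J\cup K}$.

If $J\notin N$, then $U_J$ is empty. If $J\in N$, moving $t$ linearly to $e_J$ contracts $U_J$, and it deformation retracts $q^{-1}U_J$ onto $A_J\times\{e_J\}$. In both cases $q^{-1}U_J\to U_J$ is an $R$-homology isomorphism.

The same then holds over every union $U_{J_1}\cup\dots\cup U_{J_m}$, by induction on $m$. Indeed, the last set meets the union of the others in a union of $m-1$ sets of the same form, so Mayer–Vietoris and the five lemma apply.

Finally, every singular chain in $C$ lies in such a finite union, and every singular chain in $E$ lies over one. Hence $q$ is surjective and injective on $R$-homology. ∎

This completes the proof of the Theorem.

## 5. Supplement: removing the dimension hypothesis

This section is not needed for the Theorem. It uses (3) again, but lets points that lie in many sets start moving later.

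**Proposition.** *Part (c) holds without assuming that $\mathscr A$ is locally finite dimensional.*

*Proof.* We first recall why $L(T)$ is a zero set in $A_T$ (compare [St]). With the retraction $(x,s)\mapsto(y,u)$ used in (3), put $v_T(x)=\max_{s\in[0,1]}|s-u|$. This is continuous and vanishes on $L(T)$. Conversely, if $v_T(x)=0$, then $y\in L(T)$ for all $s>0$. Letting $s\to0$ gives $x\in L(T)$, since $L(T)$ is a locally finite union of closed sets.

Let $n(x)$ be the number of indices $i$ with $x\in A_i$, so $1\le n(x)<\infty$. We construct a continuous $\Phi=(h,\varphi)$ on $X\times[0,\infty)$ satisfying (ii) and

- **(i′)** $\Phi(x,s)=(x,0)$ for $s\le n(x)$, and $\varphi(x,s)\ne0$ for $s>n(x)$.

Start with $\Phi(x,0)=(x,0)$, and suppose $\Phi$ is defined on $X\times[0,m]$ for an integer $m\ge0$. If $T$ has more than $m$ elements, put $\Phi(x,s)=(x,0)$ on $A_T\times[m,m+1]$.

For $T$ with $m,m-1,\dots,1$ elements in turn, extend over $A_T\times[m,m+1]$ as in the proof of (c). Translate the retraction to the interval $[m,m+1]$, and replace $|s-u|$ in (3) by $(s-m)v_T(x)$. This coefficient vanishes where $\Phi$ is already defined, and (ii) follows as before. At the new points we have $s>m\ge n(x)$ and the coefficient is positive, so (i′) holds. Pasting gives $\Phi$ on $X\times[0,m+1]$, and then on $X\times[0,\infty)$.

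The function
$$
w(x)=\sum_{m\ge1}2^{-m}\min\big(1,\|\varphi(x,m)\|\big)
$$
is continuous, and (i′) gives $0<w(x)\le2^{-n(x)}$. So $\tau=1/w$ is continuous and $\tau(x)>n(x)$. Apply Lemma 3 to the homotopy $(x,s)\mapsto h(x,s\tau(x))$ and the map $x\mapsto\varphi(x,\tau(x))$. ∎
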